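\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Recovering the components of iterated Brownian motion\\ from discrete samples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} Burdzy (1993) proved that the entire path of an iterated Brownian motion $Z=X(Y)$ determines the Brownian motions $X$ and $Y$, up to a sign. We find how much of this information survives sampling. From the values $Z_{k/n}$, $0\le k\le n$, we recover $Y$ with uniform error $n^{-1/2}$, and $X$ on the range of $Y$ with uniform error $n^{-1/4}$, up to logarithmic factors. Both exponents are optimal. The rate for $Y$ is the one that would be obtained if $Y$ itself were observed on the grid. We also prove that samples taken at a fixed mesh, with Gaussian errors of any variance, determine $X$ exactly, up to translation and reflection. Our starting point is the Brownian motion in random scenery found in the power variations of $Z$ by Khoshnevisan and Lewis (1999) and by Nourdin and Peccati (2008).}

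\section{Introduction and main results}

When a stochastic process is observed on a fine grid, one computes its power variations in order to learn something about the underlying path. This paper is concerned with the \textsl{iterated Brownian motion} (I.B.M.)
\[
Z_t=X(Y_t),\qquad t\ge0,
\]
where $X$ is a two-sided Brownian motion and $Y$ is an independent standard Brownian motion. We address the question that lies behind such computations: what do the sampled values of $Z$ reveal about $X$ and $Y$? The pair $(X(-\,\cdot),-Y)$ has the same law as $(X,Y)$ and produces the same $Z$, so one sign can never be determined.

Let us first recall what is known.
\begin{enumerate}
\item Along deterministic partitions, the quartic variation of $Z$ on $[0,t]$ equals $3t$ \cite{B2}. This limit carries no information on the path.

\item Khoshnevisan and Lewis \cite{KL} built a stochastic calculus for $Z$ on its \textsl{intrinsic skeletal structure}, that is, on the successive times at which $Y$ hits the points of a fine grid. Nourdin and Peccati \cite{NP} proved that the centered even power variations along these times, weighted by $f(Z)$ and normalized, converge in the sense of finite dimensional distributions to multiples of
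\begin{equation}\label{wbmrs}
\int_\R f(X_x)\,L^x_t(Y)\,dB_x .
\end{equation}
Here $L(Y)$ is the local time of $Y$ and $B$ is an independent Brownian motion. For $f=1$ this is the Brownian motion in random scenery of Kesten and Spitzer \cite{KS}. Both the partitions and the limit are defined through the unobserved processes.

\item Burdzy \cite{B1} proved that the whole continuous path of $Z$ determines $(X,Y)$ up to the sign described above. To our knowledge, no such result is available for sampled values of $Z$, with or without a rate.

\item The lattice analogue is the \textsl{scenery reconstruction problem}; see \cite{dHS} for a survey. A random coloring of $\Z$ can be recovered from the colors seen along a simple random walk \cite{M}. There are extensions to bounded jumps \cite{LMM,LM}, to rare reading errors \cite{MR1}, and to rare unbounded jumps with a small exponential tail \cite{HMM}. In \cite{MR2}, a piece of scenery is recovered from a number of observations that is polynomial in its length. Sceneries observed along a continuous Brownian path are studied in \cite{MP,G}.
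\end{enumerate}

A sampled I.B.M. is harder to read than the continuous path. The points $Y_{k/n}$ are all distinct, so no value of $X$ is ever read twice, and each value of $Z$ is compatible with uncountably many positions of $Y$. Nevertheless, almost nothing about $Y$ is lost. By an \textsl{estimator} we mean a measurable function of $(Z_{k/n})_{0\le k\le n}$. Our main result is the following.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item There exist a constant $C$ and estimators $\widehat Y^n$, $\widehat X^n$ such that, with probability tending to one, there is a sign $\eps\in\{-1,1\}$ for which
\[
\sup_{t\in[0,1]}\big|\widehat Y^n_t-\eps Y_t\big|\le\frac{(\log n)^C}{n^{1/2}},
\qquad
\sup_{y\in Y([0,1])}\big|\widehat X^n(\eps y)-X(y)\big|\le\frac{(\log n)^C}{n^{1/4}} .
\]
\item Neither exponent can be improved. There is $c>0$ such that, for every $A>0$, all large $n$ and all estimators $\widehat Y_1$, $\widehat X$, each of the events
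\[
\Big\{\min_{\eps}|\widehat Y_1-\eps Y_1|\le cn^{-1/2}\Big\},\qquad
\Big\{\min_\eps\sup_{y\in Y([0,1])}|\widehat X(\eps y)-X(y)|\le An^{-1/4}\Big\}
\]
has probability at most $3/4$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $Y$ itself were observed at the times $k/n$, the best uniform error would be of order $\sqrt{\log n/n}$. Composing with the unknown function $X$ therefore costs only a power of $\log n$. We do not determine the best power.
\item The estimators are explicit and require a number of operations that is polynomial in $n$. They recover the whole visited part of $X$, including its rarely visited ends.
\item Letting $n\to\infty$ gives back Burdzy's theorem. Smoothing the occupation measure of $\widehat Y^n$ at scale $n^{-1/4}$ gives a consistent estimator of the local time of $\eps Y$. Hence, for continuous $f$, the conditional variance of (\ref{wbmrs}) can be estimated from a deterministic grid.
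\end{enumerate}
\end{remark}

Our second result concerns an infinite time horizon. It shows that the mesh need not tend to zero, and that the observations need not be exact.

\begin{theorem}\label{thm2}
Fix $h>0$ and $\sigma\ge0$. Let $(N_k)$ be independent standard Gaussian variables, independent of $(X,Y)$, and set $O_k=Z_{kh}+\sigma N_k$ for $k\ge0$. There is a measurable map $\mathcal A$ with values in $C(\R)$ such that, almost surely,
\[
\mathcal A(O_0,O_1,\ldots)=X\circ g\quad\mbox{for some isometry $g$ of $\R$.}
\]
\end{theorem}

The proof of Theorem \ref{thm2} is not constructive and gives no rate.

Let us explain the role of (\ref{wbmrs}). The limit theorems of \cite{NP} rely on the fact, due to Peccati and Tudor \cite{PT}, that different Wiener chaoses produce independent Brownian motions $B$. The local time, on the other hand, is the same for all of them. This suggests computing many statistics on each of two short blocks of data, and correlating the results. Each $B$ is generated by the fine structure of $X$, so the correlation should measure $\int L^x L'^x\,dx$, where $L$ and $L'$ are the local times of $Y$ during the two blocks. We prove a quantitative form of this statement, using the statistics $\sum_k e^{i\lambda Z_k}$. It tells us when $Y$ returns to a place that it has already visited.

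Such a test only determines $Y$ up to a deformation of space. To remove the deformation we must add about $\sqrt n$ local distances, each measured with relative error $n^{-1/4}$. The optimal rate requires their relative bias to be of order $n^{-1/2}$, although the response of the test depends on $X$ in an unknown way. We achieve this through the product form of the Brownian resolvent, which makes the unknown factors telescope.

Some ingredients have antecedents. The use of patterns in the observations as markers is central in \cite{M,LMM,MR2,HMM}. Fourier analysis of the law of the observations is used for periodic sceneries in \cite{ML,G}. The entropy argument of Section \ref{S4} is in the spirit of Blackwell's work on hidden Markov chains \cite{Bl}.

Section \ref{S2} contains two estimates on Brownian motion. Theorem \ref{thm1} is proved in Section \ref{S3}, and Theorem \ref{thm2} in Section \ref{S4}.

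\section{Preliminaries}\label{S2}

The letters $c,C$ denote positive constants that may change from line to line, and $p_u$ is the centered Gaussian density with variance $u$. We use two classical inequalities. The first is the Burkholder--Davis--Gundy inequality $\|M_\infty\|_q\le C\sqrt q\,\|\langle M\rangle_\infty^{1/2}\|_q$, valid for continuous martingales starting at $0$ and $q\ge2$ \cite{D}. The second is Khas'minskii's bound. Let $A$ be the integral, or the sum, of a nonnegative adapted process. If at every time the conditional expectation of the remaining part of $A$ is at most $\alpha$, then $E[A^k]\le k!\,\alpha^k$ for all $k\ge1$.

Let $M_T$ be the largest number of the points $Y_0,\ldots,Y_{T-1}$ that lie in one interval of length one. Applying Khas'minskii's bound to $\#\{k\le k'<T:|Y_{k'}-Y_k|\le1\}$ for each $k$, we get
\begin{equation}\label{occ}
P\big(M_T>u\sqrt T\big)\le CTe^{-cu}.
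\end{equation}

Fix a smooth even function $\psi\ge0$, not identically zero, supported in $\{1\le|\lambda|\le2\}$. For $r\ge0$, set
\[
G_r(z)=\int\psi(\lambda)e^{-\lambda^2r/2}e^{i\lambda z}d\lambda,\qquad G=G_0,\qquad K(x)=E[G(X_x)]=G_{|x|}(0).
\]
Then $G_r$ is real and even, and $0<K(x)\le Ce^{-|x|/2}$. Integration by parts gives
\begin{equation}\label{Gr}
|G_r''(z)|\le Ce^{-r/4}(1+|z|)^{-2}.
\end{equation}
The next lemma is the only property of $X$ that is used in estimating $Y$.

\begin{lemma}\label{L:corr}
Let $R\ge1$. Let $\mu,\nu$ be compactly supported measures on $\R$, of total mass at most $R$, which give mass at most $1$ to every interval of length one. Then, for $q\ge2$,
\[
\Big\|\iint\big[G(X_x-X_y)-K(x-y)\big]\mu(dx)\nu(dy)\Big\|_q\le Cq^{3/2}R^{3/4}.
\]
\end{lemma}

\begin{proof}
The diagonal contributes nothing, and by symmetry it is enough to treat the region $y<x$. There, It\^o's formula gives
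\[
G(X_x-X_y)-K(x-y)=\int_y^xG'_{x-v}(X_v-X_y)\,dX_v .
\]
The double integral over this region is therefore $\int H_v\,dX_v$, where
\[
H_v=\int_{x>v}J(v,x-v)\,\mu(dx),\qquad J(v,r)=\int_{y<v}G'_r(X_v-X_y)\,\nu(dy).
\]

Fix $v$ and $r$, and let $\widetilde X_s=X_v-X_{v-s}$, $s\ge0$, which is a Brownian motion. Since $G'_r$ is odd, It\^o's formula gives $G'_r(\widetilde X_u)=\int_0^uG''_{r+u-s}(\widetilde X_s)\,d\widetilde X_s$. By (\ref{Gr}), $J(v,r)$ is thus a stochastic integral whose bracket is at most $Ce^{-r/2}A$, where
\[
A=\int_0^\infty\frac{w(s)^2\,ds}{(1+|\widetilde X_s|)^4},\qquad w(s)=\int_{v-y>s}e^{-(v-y-s)/4}\,\nu(dy).
\]
We have $w\le C$ and $\int w\le4R$. The conditional expectation of the part of $A$ that remains after time $s_0$ is at most
\[
C\int_{s_0}^\infty w(s)^2(s-s_0)^{-1/2}\,ds\le C\sqrt R .
\]
Hence $\|A\|_{q/2}\le Cq\sqrt R$, and $\|J(v,r)\|_q\le Cq\,e^{-r/4}R^{1/4}$.

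It follows that $\|H_v\|_q\le CqR^{1/4}\,\bar w(v)$, where $\bar w(v)=\int_{x>v}e^{-(x-v)/4}\mu(dx)$ satisfies $\int\bar w^2\le CR$. The Burkholder--Davis--Gundy and Minkowski inequalities give the result.
\end{proof}

\begin{lemma}\label{L:res}
Uniformly in $D\ge1$ and $z\ge1$,
\[
\sum_{u=1}^\infty e^{-u/(2D^2)}p_u(z)=De^{-z/D}+O(e^{-z}).
\]
\end{lemma}

\begin{proof}
For ${\rm Re}\,\lambda>0$ we have $\int_0^\infty e^{-\lambda u}p_u(z)\,du=e^{-z\sqrt{2\lambda}}/\sqrt{2\lambda}$. The function $u\mapsto e^{-u/(2D^2)}p_u(z)\1_{\{u>0\}}$ belongs to the Schwartz class. By Poisson summation, the series equals the sum of the previous expression over $2\lambda=D^{-2}+4\pi ik$, $k\in\Z$. The term $k=0$ is $De^{-z/D}$. For $k\ne0$ one has ${\rm Re}\sqrt{2\lambda}\ge\sqrt{2\pi|k|}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S3}

By scaling, we may assume that the data are $Z_0,Z_1,\ldots,Z_n$. Put $\ell=\log n$, with $n$ large. Our task is to construct $\widehat Y_0,\ldots,\widehat Y_n$ such that, with probability tending to one,
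\begin{equation}\label{goal}
\min_{\eps}\max_{0\le t\le n}|\widehat Y_t-\eps Y_t|\le\ell^{O(1)}.
\end{equation}
We write $\F_t=\sigma(X;\,Y_s,s\le t)$. An event is called \textsl{very likely} if its complement has probability $O(e^{-c\ell^2})$. These bounds will be uniform in all parameters, so we may intersect polynomially many such events. For instance, very likely,
\begin{equation}\label{mod}
|Y_t-Y_s|\le\ell\sqrt{1+|t-s|}\qquad\mbox{for all real }s,t\in[0,n].
\end{equation}
We use the following scales, all of which are $\ell^{O(1)}$:
\[
T=\lceil\ell^{80}\rceil,\quad a_0=3\ell\sqrt T,\quad a=\ell^4\sqrt T,\quad b=a\ell^3,\quad D=11b\ell^3,\quad U=\lceil D^2\ell^2\rceil+2T .
\]

\subsection*{Recognizing a place}

For an integer $s\in[0,n-T]$, the \textsl{block} $s$ consists of the times $s,\ldots,s+T-1$. Set
\[
\Theta(s,t)=\sum_{0\le i,j<T}G(Z_{s+i}-Z_{t+j}),\qquad
\Gamma(s,t)=\sum_{0\le i,j<T}K(Y_{s+i}-Y_{t+j}).
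\]
We say that $s$ and $t$ \textsl{match} if $\Theta(s,t)\ge\theta$, where $\theta=T^{3/2}\ell^{-3}$. This can be decided from the data.

Let $Y^y$ be an auxiliary independent Brownian motion started at $y$. Define $\Theta(s,Y^y)$ and $\Gamma(s,Y^y)$ by replacing $Z_{t+j}$ with $X(Y^y_j)$ and $Y_{t+j}$ with $Y^y_j$. The \textsl{response} of the block $s$ is the function
\[
g_s(y)=\1_{\{|y-Y_s|\le a_0\}}\,P\big(\Theta(s,Y^y)\ge\theta\mid\F_{s+T}\big).
\]
It depends on $X$ and is not observable.

\begin{proposition}\label{P:match}
Very likely, the following statements hold.
\begin{enumerate}
\item If $s$ and $t$ match, then $|Y_s-Y_t|\le a_0$.
\item For every $s$, one has $\int g_s(y)\,dy\ge c$.
\item Let $I,I'\subset[0,n-T]$ be intervals with integer endpoints, at distance at least $T$ from each other. If $Y(I)\cap Y(I')$ has length at least $a$, then some $s\in I$ matches some $t\in I'$.
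\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{occ}), very likely no block has more than $m=\ell^2\sqrt T$ of its positions in an interval of length one. Conditionally on $Y$, apply Lemma \ref{L:corr} to the occupation measures of two blocks, divided by $m$, with $R=T/m$ and $q=\ell^2$. The $L^q$ norm of $\Theta-\Gamma$ is at most $C\ell^{11/2}T^{11/8}\le C\ell^{-3/2}\theta$. Hence, very likely,
\begin{equation}\label{TG}
|\Theta(s,t)-\Gamma(s,t)|\le\theta/2\qquad\mbox{for all }s,t.
\end{equation}
The same argument applies to the pair $(s,Y^y)$, for $y$ independent of $X$.

If $|Y_s-Y_t|>a_0$, then by (\ref{mod}) the positions in the two blocks are at distance at least $\ell\sqrt T$ from each other. So $\Gamma(s,t)<\theta/2$, which proves the first point.

Suppose next that (\ref{mod}) holds within the block $s$, and that $|y-Y_s|\le\sqrt T$. For $i\le T/\ell^2$ we have $|Y_{s+i}-y|\le3\sqrt T$. Given $Y$, the sum $\sum_{j<T}K(Y_{s+i}-Y^y_j)$ then has mean at least $c\sqrt T$ and second moment at most $CT$. Summing over these $i$ and using the Paley--Zygmund inequality, we obtain
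\begin{equation}\label{chance}
P\big(\Gamma(s,Y^y)\ge2\theta\mid Y\big)\ge c .
\end{equation}
Take $y$ uniform in $[Y_s-1,Y_s+1]$. By Markov's inequality, it is very likely that the conditional probability, given $(X,Y)$, of $|\Theta(s,Y^y)-\Gamma(s,Y^y)|>\theta/2$ is at most $e^{-c\ell^2}$. Together with (\ref{chance}), this proves the second point.

For the third point, assume that $I$ precedes $I'$. Call $t\in I'$ a \textsl{trial} if $t-\min I'$ is a multiple of $T$ and $|Y_t-Y_s|\le\sqrt T$ for some integer $s\in I$ whose block satisfies (\ref{mod}). Say that the trial succeeds if $\Gamma(s,t)\ge2\theta$ for some $s\in I$. By (\ref{chance}), each trial succeeds with conditional probability at least $c$, and its outcome is known before the next trial. So it is very likely that, if there are at least $\ell^2$ trials, one of them succeeds. By (\ref{TG}), a success is a match. Finally, (\ref{mod}) shows that an overlap of length $a$ contains the positions of at least $a/(4\ell\sqrt T)-1\ge\ell^2$ trials.
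\end{proof}

Two blocks that start at the same place may fail to match, for instance if they leave in opposite directions. The next statement provides a test that is reliable in both directions.

\begin{proposition}\label{P:prox}
Let $\alpha\in\{a,10b\}$ and $W=\lceil\alpha^2\ell^2\rceil$. There is a symmetric relation $\approx_\alpha$ on the integers of $[W,n-T]$ such that $s\approx_\alpha t$ is decided by the data up to time $\max(s,t)+T$ and such that, very likely, for all $s,t$,
\[
|Y_s-Y_t|\le\alpha\quad\Longrightarrow\quad s\approx_\alpha t\quad\Longrightarrow\quad|Y_s-Y_t|\le\alpha\ell^3 .
\]
\end{proposition}

\begin{proof}
Let $I_t=[t-W,t]$. Write $s\sim t$ if $|s-t|\le W+T$, or if a time of $I_s$ matches a time of $I_t$. Write $s\approx_\alpha t$ if $s\sim r\sim t$ for some integer $r\in[W,\max(s,t)]$. By (\ref{mod}) and Proposition \ref{P:match}(1), $s\sim t$ implies $|Y_s-Y_t|\le3\alpha\ell^2$. This gives the second implication.

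Very likely, the oscillation of $Y$ is at least $20\alpha$ on every time interval of length $W/2$ in $[0,n]$. Then $Y(I_s)$ contains an interval of length $10\alpha$ on one side of $Y_s$, and similarly for $t$. Suppose that $|Y_s-Y_t|\le\alpha$. If the two sides are the same, then $s\sim t$ by Proposition \ref{P:match}(3).

If they are opposite, then $Y$ visits both $Y_s-9\alpha$ and $Y_s+9\alpha$ before time $\max(s,t)$. Consider a passage from one of these points to the other during which $Y$ stays between them. It lasts less than $W/2$, so it takes place within some $I_r$ with $W\le r\le\max(s,t)$. The set $Y(I_r)$ overlaps both $Y(I_s)$ and $Y(I_t)$ on a length of at least $8\alpha$. Hence $s\sim r\sim t$.
\end{proof}

We write $\approx$ for $\approx_a$, and $t_0$ for the value of $W$ corresponding to $\alpha=10b$. Go through the integers of $[t_0,n-T]$ in increasing order, and \textsl{select} $t$ whenever no previously selected $s$ satisfies $s\approx_{10b}t$. In particular, $t_0$ is selected.

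Let $t_1<t_2<\cdots$ be the selected times after $t_0$ whose position lies to the right of all previously selected positions. Define $t_{-1}<t_{-2}<\cdots$ in the same way on the left. We call the $t_j$ the \textsl{markers}, and put $x_j=Y_{t_j}$. If the marker $j$ does not exist, we put $t_j=\infty$. Observe that $\{t_j\le t\}\in\F_{t+T}$.

\begin{lemma}\label{L:mark}
Assume (\ref{mod}) and the conclusion of Proposition \ref{P:prox}.
\begin{enumerate}
\item Consecutive markers satisfy $10b<x_{j+1}-x_j\le D$. If $j\ge0$ and $Y_t>x_j+10b\ell^3$ for an integer $t\in[t_0,n-T]$, then $t_{j+1}\le t$.
\item The data determine the family $(t_j)$, up to replacing $j$ by $-j$. For each integer $t\in[t_0,n-T]$, they determine an index $j(t)$ such that $|Y_t-x_{j(t)}|\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Selected positions are more than $10b$ apart. Each $Y_t$ is within $10b\ell^3$ of a position selected no later than $t$. Since the steps of $Y$ are at most $2\ell$, the first point follows.

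Each $t$ satisfies $t\approx s$ for at most one selected $s$. List these times $s$ as $t$ increases from $t_0$ to $n-T$. The walk cannot pass a selected position without coming within $a$ of it. Hence two consecutive distinct entries of the list are neighbors in space. Every selected time appears in the list, so all pairs of neighbors are found. This determines the spatial order of the selected times up to reversal, and hence the markers.

Let $j(t)$ be the index of the last marker listed up to time $t$. Since that marker was listed, the walk has not passed either neighboring marker. The first point and its mirror image give $|Y_t-x_{j(t)}|\le D$.
\end{proof}

\subsection*{Measuring distances}

Since $|x_0|\le\ell^{O(1)}$, it remains to estimate $x_j-x_0$ for all $j$. We treat $j>0$. The procedure for $j<0$ is its mirror image, so that reversing the labels only changes the sign of the final estimator.

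For $j\ge1$, the \textsl{link} $j$ is the pair of markers $(j,j+1)$. The \textsl{period} $m$ is the time interval $[mU,(m+1)U]$; we only consider periods contained in $[t_0,n]$. The link $j$ is \textsl{active} in period $m$ if $t_{j+1}\le mU$ and $mU\approx t_{j-1}$. The walk then starts the period to the left of both markers of the link. In that case we compute, for $i\in\{j,j+1\}$,
\begin{equation}\label{xi}
\xi^i_m=\sum_{u=1}^{U-2T}e^{-u/(2D^2)}\,\1\{mU+T+u\mbox{ matches }t_i\}.
\end{equation}

Let $N\le n$ be a power of two. At \textsl{level} $N$, the link $j$ \textsl{uses} its active periods up to and including the first one at which the running sum of the $\xi^j_m$ reaches $N$. If there is such a period, we call the link \textsl{$N$-complete} and set
\[
\widehat\rho_j(N)=\frac{\sum_m\xi^{j+1}_m}{\sum_m\xi^j_m},
\]
both sums running over the periods used. A dyadic set of links $I=\{iN+1,\ldots,(i+1)N\}$, $i\ge0$, is called \textsl{complete} if all its links are $N$-complete. For such a set, put
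\[
\widehat\delta(I)=-D\sum_{j\in I}\log\widehat\rho_j(N),\qquad
\delta(I)=\sum_{j\in I}(x_{j+1}-x_j).
\]

\begin{proposition}\label{P:dist}
Let $\Lambda=\lceil8U\ell^2\rceil$. There is a power of two $N_0=\ell^{O(1)}$ such that, very likely, for all levels $N$:
\begin{enumerate}
\item every link that is active in at least $\Lambda N$ periods is $N$-complete;
\item if $N\ge N_0$, every complete dyadic set $I$ of size $N$ satisfies $|\widehat\delta(I)-\delta(I)|\le\ell^{O(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal G_m=\F_{mU+T}$. We make two changes, which very likely have no effect. First, in (\ref{xi}) a match of $t$ with $t_i$ is counted only if $|Y_t-x_i|\le a_0$. Second, no link is active in period $m$ if (\ref{mod}) fails on $[0,mU+T]$, or if Proposition \ref{P:match}(2) or Proposition \ref{P:prox} fails for times up to $mU$.

After these changes, at most one link is active in each period. Whether a link is active in period $m$, and whether it uses that period, is decided by $\mathcal G_m$. The variables $\xi^i_m$ are $\mathcal G_{m+1}$-measurable and lie in $[0,U]$. Define
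\[
w_i=\int g_{t_i}(y)\,e^{-y/D}\,dy,\qquad \rho_j=w_{j+1}/w_j .
\]
For the markers of an active link, $w_i$ is $\mathcal G_m$-measurable and
\begin{equation}\label{w}
c\le w_i\,e^{x_i/D}\le Ca_0 .
\end{equation}

Suppose that the link $j$ is active in period $m$, and let $y_m=Y_{mU+T}$. Then $|y_m-x_{j-1}|\le2b$. If $i\in\{j,j+1\}$ and $g_{t_i}(y)\ne0$, it follows that $7b\le y-y_m\le3D$. By the Markov property and Lemma \ref{L:res},
\begin{equation}\label{key}
E[\xi^i_m\mid\mathcal G_m]
=\int g_{t_i}(y)\sum_{u=1}^{U-2T}e^{-u/(2D^2)}p_u(y-y_m)\,dy
=\big(1+O(e^{-c\ell^2})\big)\,De^{y_m/D}\,w_i .
\end{equation}
The terms $u>U-2T$ of the series are negligible because $U-2T\ge D^2\ell^2$. The factor $De^{y_m/D}$ is the same for $i=j$ and $i=j+1$; this is the key point of the proof.

By (\ref{w}) and (\ref{key}), $E[\xi^j_m\mid\mathcal G_m]\ge1$, and therefore $P(\xi^j_m\ge1/2\mid\mathcal G_m)\ge1/(2U)$. By comparison with a binomial variable, it is very likely that no link has $\Lambda N$ active periods without its running sum reaching $N$. This proves the first point. It also allows us to make a third harmless change: at level $N$, no link uses more than $\Lambda N$ periods.

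Fix $N$, and let
\[
M_j=\sum_{m\ {\rm used\ by}\ j}\big(\xi^{j+1}_m/\rho_j-\xi^j_m\big).
\]
By (\ref{w}), each summand is bounded by $\ell^{O(1)}$. By (\ref{key}), its conditional mean given $\mathcal G_m$ is $O(e^{-c\ell^2})$. Let $I$ be a deterministic set of indices, and order the terms of $\sum_{j\in I}M_j$ according to $m$. Up to a negligible drift, we obtain a martingale with at most $\Lambda N|I|$ nonzero increments, which occur at predictable times. Azuma's inequality provides $B=\ell^{O(1)}$ such that, very likely,
\begin{equation}\label{azuma}
|M_j|\le B\sqrt N\quad\mbox{for all }j,\qquad
\Big|\sum_{j\in I}M_j\Big|\le BN\quad\mbox{for all dyadic $I$ of size $N$}.
\end{equation}

Let $N_0$ be the first power of two exceeding $4B^2$, and let $N\ge N_0$. For an $N$-complete link we have $\widehat\rho_j(N)/\rho_j=1+M_j/V_j$, where $V_j=\sum_m\xi^j_m\in[N,N+U]$. Hence
\[
\log\widehat\rho_j(N)=\log\rho_j+\frac{M_j}{N}+O\Big(\frac{B^2+BU}{N}\Big).
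\]
Sum this identity over a complete set $I$ of size $N$. By (\ref{azuma}), the last two terms contribute $\ell^{O(1)}$. The sum of the $\log\rho_j$ telescopes, and by (\ref{w}) it equals $-\delta(I)/D+O(\ell)$.
\end{proof}

Near the ends of its range, and at a few places inside it, the walk collects little data. We now show that this affects few sets at each level.

\begin{proposition}\label{P:few}
Let $\mathcal B$ be the number of dyadic sets, of all sizes, which consist of existing links and are not complete. With probability tending to one, $\mathcal B\le\ell^{O(1)}$.
\end{proposition}

\begin{proof}
Fix a level $N$, and put $r=\ell U\Lambda N$. For $i\ge0$, the \textsl{cell} $i$ is the interval $x_0+[ir,(i+1)r]$. Let $\tau_i$ be the first real time after $t_0$ at which $Y$ reaches $x_0+(i+2)r$. Call the cell \textsl{poor} if $\tau_i\le n$ and if it contains a point $z\in x_0+\Z$ such that
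\[
\#\{m:\ \tau_i\le mU\le n-U,\ |Y_{mU}-z|\le1\}<\Lambda N .
\]

To bound the probability of this event, we make successive attempts, each of duration $r^2$. The first starts at $\tau_i$. Each later attempt starts at the first visit to $Y_{\tau_i}$ after the end of the previous one. For a given $z$ in the cell, count the times $mU$ in the second half of an attempt at which $|Y_{mU}-z|\le1$. This count has mean at least $cr/U$ and second moment at most $C(r/U)^2$. It therefore exceeds $\Lambda N$ with conditional probability at least $c$. So, very likely, every $z$ obtains the required count during one of the first $\lceil\ell^2\rceil$ attempts.

By the reflection principle, the time between the starts of two attempts exceeds $t$ with probability at most $Cr/\sqrt t$. Since $r\ge U$, we deduce that on $\{\tau_i<n\}$,
\[
P(\mbox{cell $i$ is poor}\mid\F_{\tau_i})\le\frac{C\ell^3r}{\sqrt{n-\tau_i}}+Ce^{-c\ell^2}.
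\]
The sum over $i$ of the densities of $\tau_i-t_0$ at $t$ is
\[
\sum_{k\ge2}\frac{kr}{\sqrt{2\pi t^3}}\,e^{-k^2r^2/(2t)}\le\frac{C}{r\sqrt t}.
\]
The expected number of poor cells is thus at most
\[
C\ell^3\int_0^{n-t_0}\frac{dt}{\sqrt{t(n-t_0-t)}}+o(1)\le C\ell^3 .
\]
There are $O(\ell)$ levels. With probability tending to one, there are at most $\ell^5$ poor cells in all.

Suppose that $x_{j-1}$ lies in a cell $i$ which is not poor and has $\tau_i\le n$. Since $r\ge3D$, Lemma \ref{L:mark} gives $t_{j+1}\le\tau_i$. Choose $z$ within distance $1$ of $x_{j-1}$. By Proposition \ref{P:prox}, the link $j$ is active in at least $\Lambda N$ periods, and so it is $N$-complete.

At most two cells with $\tau_i>n$ contain markers. Finally, the links $j$ for which $x_{j-1}$ lies in a given cell are consecutive and at most $r$ in number. They meet at most $r/N+2=\ell^{O(1)}$ dyadic sets of size $N$. The result follows.
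\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}(1).} For $j\ge0$, consider the complete dyadic sets of size at least $N_0$ that are contained in $\{1,\ldots,j-1\}$. Those which are maximal for inclusion are disjoint. Let $\widehat x_j$ be the sum of $\widehat\delta(I)$ over these maximal sets.

The dyadic parent of a maximal set is either incomplete or not contained in $\{1,\ldots,j-1\}$. There are thus at most $2\mathcal B+O(\ell)$ maximal sets. They cover all but at most $(\mathcal B+1)N_0$ of the links $1,\ldots,j-1$, and each link has length at most $D$. By Propositions \ref{P:dist} and \ref{P:few}, with probability tending to one, $|\widehat x_j-x_j|\le\ell^{O(1)}$ for all $j\ge0$. The same holds on the left.

Put $\widehat Y_t=\widehat x_{j(t)}$ for $t_0\le t\le n-T$, and extend $\widehat Y$ by constants to the remaining times. If any step of the construction is undefined, put $\widehat Y=0$. Lemma \ref{L:mark} and (\ref{mod}) give (\ref{goal}).

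Return now to the original scale, and define $\widehat Y^n$ by linear interpolation. The first bound of the theorem follows from (\ref{goal}) and (\ref{mod}). Set $\widehat X^n(y)=Z_{k/n}$, where $k$ is the first index that minimizes $|\widehat Y^n_{k/n}-y|$. If $y\in Y([0,1])$, then $\widehat X^n(\eps y)=X(Y_{k/n})$ for some $k$ with $|Y_{k/n}-y|\le\ell^{O(1)}n^{-1/2}$. L\'evy's modulus of continuity for $X$ gives the second bound. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}(2).} Let ${\bf y}=(Y_{k/n})_{k\le n}$ and ${\bf z}=(Z_{k/n})_{k\le n}$. We compare the laws of $({\bf y},{\bf z})$ and $((1+\delta){\bf y},{\bf z})$. Under both laws, the $n$ increments of the first vector are independent centered Gaussian variables. Given the first vector, so are the $n$ increments of the second one, taken in spatial order. Corresponding variances differ by factors $1+O(\delta)$, so the relative entropy is $O(n\delta^2)$. Choose $\delta=c_0n^{-1/2}$, with $c_0>0$ so small that the total variation distance is at most $1/10$.

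Suppose that $|\widehat Y_1|$ is within $cn^{-1/2}$ of $|Y_1|$ with probability greater than $3/4$. Then it is within $cn^{-1/2}$ of $(1+\delta)|Y_1|$ with probability greater than $3/4-1/10$. Hence $P(c_0|Y_1|\le2c)\ge2/5$, which is false for small $c$.

Suppose next that the second event of the statement has probability greater than $3/4$. It implies that $\min_\eps\max_k|\widehat X(\eps Y_{k/n})-Z_{k/n}|\le An^{-1/4}$, and this condition depends only on $({\bf y},{\bf z})$. Arguing as before, with probability at least $2/5$ there is a sign $\eps$ such that
\[
|X(\eps(1+\delta)Y_{k/n})-X(Y_{k/n})|\le2An^{-1/4}
\]
for all $k$ with $\eps(1+\delta)Y_{k/n}\in Y([0,1])$.

Condition on $Y$, and choose $v>0$ with $[-2v,2v]\subset Y([0,1])$. The points $Y_{k/n}$ become dense in $[v/2,v]$. For $\eps=1$, they provide arbitrarily many independent increments of $X$ with variance at least $c_0vn^{-1/2}/2$. For $\eps=-1$, they provide an increment with variance at least $v$. In both cases the probability of the displayed bounds tends to zero, a contradiction. \qed

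\section{Proof of Theorem \ref{thm2}}\label{S4}

By scaling, we take $h=1$. We assume $\sigma>0$ until the last step. Extend $Y$ and $(N_t)$ to negative times, and set, for $t\in\Z$,
\[
O_t=X(Y_t)+\sigma N_t,\qquad \chi_t=O_{t+1}-O_t,\qquad \omega_t=X(Y_t+\cdot)-O_t .
\]
The sequence $(\omega_t,\chi_t)_{t\in\Z}$ is stationary. We write $\chi_{\ge t}$ for $(\chi_s)_{s\ge t}$, and $\tau_xf=f(x+\cdot)$.

The proof has three steps. We first show that an observer who knows the scenery up to translation can locate the walker with a finite error. An entropy argument then shows that this knowledge does not improve the prediction of the unobserved past. Finally, we prove that the prediction determines the scenery.

\begin{proposition}\label{P:land}
There is a measurable real function $\gamma(f,\chi_{\ge0})$, defined almost surely at $f=\omega_0$, such that $\gamma(\tau_xf,\chi_{\ge0})=\gamma(f,\chi_{\ge0})-x$ for all $x\in\R$ whenever $\gamma(f,\chi_{\ge0})$ is defined.
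\end{proposition}

\begin{proof}
Define $G^\sigma$ as $G$, with $\psi(\lambda)$ replaced by $\psi(\lambda)e^{\sigma^2\lambda^2/2}$. Then $E[G^\sigma(z+\sigma N_0)]=G(z)$. For $j\ge1$, let $R_j=j2^j$ and
\[
\Theta_j(x)=4^{-j}\sum_{t=1}^{4^j}\int_{x-R_j}^{x+R_j}G^\sigma\big(O_t-O_0-f(y)\big)\,dy,\qquad
A_j(x)=\frac1{R_j}\int_{|x'-x|\le R_j/2}\Theta_j(x')\,dx' .
\]
Put $k_0=\int_0^1K$ and $\mathcal C_k=\{x:A_j(x)\ge k_0/2\mbox{ for all }j\ge k\}$. These sets are closed, and they are shifted by $-x$ when $f$ is replaced by $\tau_xf$. Let $\gamma$ be the minimum of the first nonempty $\mathcal C_k$, when it exists. It is enough to prove that, for $f=\omega_0$, almost surely every $\mathcal C_k$ is bounded and some $\mathcal C_k$ contains $0$.

By (\ref{occ}) and the Borel--Cantelli lemma, the event
\[
E_j=\Big\{\max_{0\le t\le4^j}|Y_t|\le R_j/2,\ \ M_{4^j+1}\le j^22^j\Big\}
\]
occurs for all large $j$. Let
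\[
\Gamma_j(x)=4^{-j}\sum_{t=1}^{4^j}\int_{x-R_j}^{x+R_j}K(Y_t-y)\,dy .
\]
On $E_j$ we have $\Gamma_j(x)\ge k_0$ for $|x|\le R_j/2$, and $\Gamma_j(x)\le Ce^{-R_j/4}$ for $|x|\ge2R_j$. Lemma \ref{L:corr}, applied conditionally on $Y$, gives
\[
\big\|\big(E[\Theta_j(x)\mid X,Y]-\Gamma_j(x)\big)\1_{E_j}\big\|_2\le Cj^22^{-j}R_j^{3/4}.
\]

Given $(X,Y)$, the $4^j$ integrals in $\Theta_j(x)$ are independent. Each is bounded by $\|G^\sigma\|_1$ times the maximal local time of $X$ on an interval of length $2R_j$. Hence
\[
\big\|\Theta_j(x)-E[\Theta_j(x)\mid X,Y]\big\|_2\le C2^{-j}R_j^{1/2}.
\]
Both bounds are summable in $j$ and uniform in $x$. It follows that, almost surely,
\[
\frac1{R_j}\int_{|x|\le13R_j}|\Theta_j(x)-\Gamma_j(x)|\,dx\longrightarrow0 .
\]
So, for all large $j$, we have $A_j(0)\ge k_0/2$, while $A_j(x)<k_0/2$ for $3R_j\le|x|\le12R_j$. Since $R_{j+1}\le4R_j$, these annuli cover all large $|x|$.
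\end{proof}

For a continuous function $f$ and a probability measure $\mu$ on $\R$, let $Q^f_\mu$ be the law of the sequence $(f(V+Y_u)+\sigma N_u)_{u\ge1}$, where $V$ has law $\mu$ and is independent of $(Y,N)$.

\begin{proposition}\label{P:pred}
Almost surely, there is a probability measure $\mu$ such that the conditional law of $(O_{-u}-O_0)_{u\ge1}$ given $\chi_{\ge0}$ equals $Q^{\omega_0}_\mu$.
\end{proposition}

\begin{proof}
Let $\gamma_t=\gamma(\omega_t,\chi_{\ge t})$ and $\eta_t=\tau_{\gamma_t}\omega_t$. By Proposition \ref{P:land}, $\eta_t$ can be computed from $\chi_{\ge t}$ and any translate of $\omega_t$. For $s\le0$, the function $\omega_0+O_0-O_s$ is a translate of $\omega_s$, and $O_0-O_s$ is a function of $\chi_{\ge s}$. Therefore $(\eta_0,\chi_{\ge s})$ and $(\eta_s,\chi_{\ge s})$ determine each other.

Write $I$ for mutual information, and $\chi^{(n)}=(\chi_{-n},\ldots,\chi_{-1})$. By the chain rule and stationarity,
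\begin{equation}\label{chain}
I(\eta_0;\chi^{(n)}\mid\chi_{\ge0})
=\sum_{s=-n+1}^{0}I(\eta_s;\chi_{s-1}\mid\chi_{\ge s})
=n\,I(\eta_0;\chi_{-1}\mid\chi_{\ge0}).
\end{equation}
Given $\omega_0$, the pair $(\eta_0,\chi_{\ge0})$ is independent of $\chi^{(n)}$. Also, $Y$ is independent of $\omega_0$. The left-hand side of (\ref{chain}) is therefore at most
\[
I(\omega_0;\chi^{(n)})\le I(\omega_0;\chi^{(n)}\mid Y)=\tfrac12E\big[\log\det({\rm Id}+\sigma^{-2}\Sigma)\big],
\]
where $\Sigma$ is the covariance matrix, given $Y$, of the Gaussian vector $(\omega_0(Y_{-u}))_{1\le u\le n}$.

Round each $Y_{-u}$ to the grid $n^{-1/4}\Z$. This gives $\Sigma\le2\Sigma_1+2\Sigma_2$, where $\Sigma_1$ corresponds to the rounded positions and $\Sigma_2$ to the remainders. With $Y^*=1+\max_{u\le n}|Y_{-u}|$, we have
\[
{\rm rank}\,\Sigma_1\le Cn^{1/4}Y^*,\qquad{\rm tr}\,\Sigma_1\le CnY^*,\qquad{\rm tr}\,\Sigma_2\le n^{3/4}.
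\]
For positive semidefinite matrices $A$ and $B$,
\[
\log\det({\rm Id}+A+B)\le{\rm rank}(A)\log(1+{\rm tr}A)+{\rm tr}B .
\]
So the quantity (\ref{chain}) is $O(n^{3/4}\log n)$. Being proportional to $n$, it vanishes. Thus $\eta_0$ and $(\chi_t)_{t<0}$ are conditionally independent given $\chi_{\ge0}$.

The conditional law in the statement is consequently unchanged if we also condition on $\eta_0$. Now $O_{-u}-O_0=\eta_0(-\gamma_0+Y_{-u})+\sigma N_{-u}$, and $(Y_{-u},N_{-u})_{u\ge1}$ is independent of $(\omega_0,\chi_{\ge0})$. The law is therefore $Q^{\eta_0}_\pi$, where $\pi$ is the conditional law of $-\gamma_0$ given $(\eta_0,\chi_{\ge0})$. It remains to take for $\mu$ the translate of $\pi$ by $\gamma_0$.
\end{proof}

We say that a continuous function $f$ \textsl{has isolated peaks} if there is a sequence $(x_n)$ such that, locally uniformly in $y$,
\begin{equation}\label{peak}
f(x_n+y)-f(x_n)\longrightarrow-|y|,\qquad|f(-x_n+y)-f(x_n)|\longrightarrow\infty .
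\end{equation}

\begin{lemma}\label{L:peak}
Almost surely, $X$ has isolated peaks, and hence so does $\omega_0$.
\end{lemma}

\begin{proof}
Fix an integer $r\ge1$. By the support theorem and the ergodic theorem, the integers $x\ge0$ such that $\sup_{|y|\le r}\big|X_{x+y}-X_x+|y|\big|\le1/r$ almost surely have a positive deterministic density. On the other hand, the probability that $\inf_{|y|\le r}|X_{-x+y}-X_x|\le r$ tends to zero as $x\to\infty$. The proportion of integers $x\le n$ with this second property thus tends to zero in probability. Almost surely, some $x_r$ has the first property and not the second.
\end{proof}

\begin{proposition}\label{P:rig}
Let $f_1$ and $f_2$ have isolated peaks. If $Q^{f_1}_{\mu_1}=Q^{f_2}_{\mu_2}$, then $f_2=f_1\circ g$ for some isometry $g$ of $\R$.
\end{proposition}

\begin{proof}
Call two finite positive measures $(\nu_1,\nu_2)$ \textsl{paired} if
\[
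\int E\big[F(f_1(x+Y_u))\big]\nu_1(dx)=\int E\big[F(f_2(x+Y_u))\big]\nu_2(dx)
\]
for every integer $u\ge1$ and every bounded continuous $F$. Paired measures have the same mass.

Gaussian characteristic functions do not vanish, so the equality of laws in the statement remains true without the noise. Put $\nu_i^0=\mu_i*p_1$. By the Markov property at time $1$,
\begin{equation}\label{pairs}
\big(\Phi(f_1)\,\nu_1^0,\ \Phi(f_2)\,\nu_2^0\big)\ \mbox{ are paired for every bounded continuous }\Phi\ge0 .
\end{equation}
We shall prove that a single isometry maps $\nu_2$ to $\nu_1$ for all paired measures.

Let $m$ be a bounded continuous function such that $\int m\,p_u=0$ for all integers $u\ge1$. The function $u\mapsto u^{-1}\int m(y)e^{-y^2/(2u)}dy$ is bounded and holomorphic on $\{{\rm Re}\,u>1\}$. Its zeros violate the Blaschke condition, so it vanishes identically. By uniqueness of the Laplace transform, $m$ is odd. Consequently, for paired measures and every $y$, the quantity
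\begin{equation}\label{even}
\int\big[F(f_i(x+y))+F(f_i(x-y))\big]\,\nu_i(dx)
\end{equation}
is the same for $i=1$ and $i=2$.

Let $(x_n)$ be as in (\ref{peak}) for $f_1$. Choose a continuous compactly supported $F\ge0$ such that $\varphi(y)=F(-|y|)$ is a probability density, and put $F_n=F(\cdot-f_1(x_n))$. Along a subsequence, the functions $F_n(f_2(x_n-\cdot))$ and $F_n(f_2(-x_n+\cdot))$ converge in the weak-$*$ topology of $L^\infty$ to functions $\alpha\ge0$ and $\beta\ge0$. Apply (\ref{even}) with $F_n$ in place of $F$ and $x_n-y$ in place of $y$, and let $n\to\infty$. Writing $\check\nu$ for the reflection of $\nu$, we obtain
\[
\nu_1*\varphi=\nu_2*\alpha+\check\nu_2*\beta
\]
for all paired measures, with the same $\alpha$ and $\beta$. The choice $(\nu_1^0,\nu_2^0)$ shows that $\int\alpha+\int\beta=1$. It also shows that the measures $\alpha(y)dy$ and $\beta(y)dy$ remain tight as $\varphi$ tends to $\delta_0$. Passing to the limit, we find positive measures $\alpha,\beta$, of combined mass one, such that
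\begin{equation}\label{conv}
\nu_1=\nu_2*\alpha+\check\nu_2*\beta\qquad\mbox{for all paired }(\nu_1,\nu_2).
\end{equation}

Taking Fourier transforms gives $|\widehat\nu_1|\le|\widehat\nu_2|$. Exchanging the roles of $f_1$ and $f_2$ gives the reverse inequality, so $|\widehat\nu_1|=|\widehat\nu_2|$. The Fourier transform of $\nu_2^0$ does not vanish near the origin, and therefore $|\widehat\alpha|+|\widehat\beta|=1$ near the origin. This forces $\alpha=w\delta_v$ and $\beta=(1-w)\delta_{v'}$, for some $w\in[0,1]$ and $v,v'\in\R$. Then (\ref{conv}) reads
\[
\widehat\nu_1(\lambda)=w\,e^{iv\lambda}\,\widehat\nu_2(\lambda)+(1-w)\,e^{iv'\lambda}\,\overline{\widehat\nu_2(\lambda)} .
\]
This is a convex combination of two complex numbers whose modulus equals $|\widehat\nu_1(\lambda)|$. It follows that $\nu_1=\nu_2*\delta_v$ if $w>0$, and that $\nu_1=\check\nu_2*\delta_{v'}$ if $w=0$.

In both cases, one isometry $g$ maps $\nu_2$ to $\nu_1$ for all paired measures. By (\ref{pairs}), $\Phi(f_1)\,\nu_1^0=\Phi(f_2\circ g^{-1})\,\nu_1^0$ for every $\Phi$. Since $\nu_1^0$ has a positive density, we conclude that $f_2=f_1\circ g$.
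\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.} Use an auxiliary independent uniform variable to draw $\omega'$ from the conditional law of $\omega_0$ given $\chi_{\ge0}$. The pairs $(\omega',\chi_{\ge0})$ and $(\omega_0,\chi_{\ge0})$ have the same law. By Proposition \ref{P:pred}, almost surely there are probability measures $\mu,\mu'$ such that $Q^{\omega_0}_\mu=Q^{\omega'}_{\mu'}$. By Lemma \ref{L:peak} and Proposition \ref{P:rig}, $\omega'=\omega_0\circ g$ for some isometry $g$. Thus $\omega'+O_0=X\circ g$.

This gives a reconstruction from $(O_k)_{k\ge0}$ and the auxiliary variable. If $\sigma=0$, we first use the auxiliary variable to add Gaussian noise to the data. By Fubini's theorem, almost every fixed value of the auxiliary variable gives a map $\mathcal A$ with the required property. \qed

\end{document}
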